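\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\bH}{\mathbf H}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Te}{\mathsf{Te}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\spa}{\mathsf{sp}}
\newcommand{\quo}{\backslash}
\newcommand{\subsu}{\sqsubseteq}

\title{Realizing Languages by Higher-Dimensional Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

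\begin{document}
\maketitle

\begin{abstract}
  We show that every regular language of interval ipomsets is accepted
  by an event-consistent higher-dimensional automaton (HDA) whose
  transition relations involve only those groups that the language
  forces.  In particular, a subsumption-closed set of bounded width is
  first-order definable precisely if it is the language of a
  counter-free HDA, and we show that this holds precisely if it is
  star-free.  This settles two questions of Erlich, Ledent and
  Ziemia\'nski.  The stronger form of counter-freeness, stated in terms
  of loops, cannot be attained, even over one letter and in dimension
  two.  A second construction realizes a language with $n$ quotients by
  $O(n)$ cells for fixed alphabet and width, which is optimal.
\end{abstract}

\section{Introduction}

Higher-dimensional automata (HDAs), due to Pratt \cite{Pratt} and van
Glabbeek \cite{Glabbeek}, have squares, cubes and higher cells in
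addition to states and transitions.  Such a cell represents several
events running at once.  Fahrenberg, Johansen, Struth and Ziemia\'nski
\cite{FJSZ} assigned to each HDA a language of interval pomsets with
interfaces, or \emph{ipomsets}.  They proved that these languages are
\emph{weak}, that is, closed under adding precedence, and that every
finite weak set is the language of an HDA.

This paper continues the study of that realization problem.  The sets
that can be realized are now known, through a Kleene theorem
\cite{Kleene}, a Myhill--Nerode theorem \cite{MN} and a
B\"uchi--Elgot--Trakhtenbrot theorem \cite{BET}, all for HDAs without
the event consistency required in \cite{FJSZ}.  Much less is known about
how simple the realizing automaton can be.

For words, the classical result of this kind is due to Sch\"utzenberger
\cite{Sch} and McNaughton and Papert \cite{MP}: star-free expressions,
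first-order logic, aperiodic monoids and counter-free automata describe
the same languages.  For ipomsets, Erlich, Ledent and Ziemia\'nski
\cite{ELZ}, building on \cite{CEL}, have shown that first-order logic
corresponds to aperiodic categories and that languages of counter-free
HDAs are first-order definable.  They leave open whether the converse of
the latter holds, and they ask for a matching notion of star-free
expression.

The difficulty is that faces create counters.  Let $Q=a\parallel a$
consist of two concurrent events, and let
\begin{equation}\label{eq:example}
  L_0=\{Q,\;aa,\;aaa\}^*
\end{equation}
be the set of sequences of $Q$'s and $a$'s in which no $a$ is isolated.
This set is weak and first-order definable.  Any HDA accepting it has a
loop labeled by a power of $Q$, and walking around the boundaries of its
squares gives a loop labeled by an even power of $a$.  That loop cannot
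be removed.  To destroy the resulting counter, one has to add tracks
without enlarging the language.

We show that this is always possible.  For a weak set $L$ of bounded
width,
\[
  L\text{ is star-free}\iff L\text{ is first-order definable}\iff
  L\text{ is accepted by a counter-free HDA},
\]
and the HDA can be taken event consistent.  Here counter-free means that
the transition relations are aperiodic.  Nondeterministic automata admit
a second, stronger standard notion \cite{DG}, in which a root of a loop
must again be a loop.  For that notion we show that the converse is
false, with $L_0$ as a counterexample.

The closest precursor of our main construction is the Myhill--Nerode
automaton of Fahrenberg and Ziemia\'nski \cite{MN}.  Its cells record
the quotients of a prefix and of the prefixes obtained by deleting
active events.  We use the same data, but admit every family of
quotients that satisfies the natural inclusions.  For words, adding all
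transitions permitted by inclusion is the saturation of residual
automata \cite{DLT} and goes back to Conway \cite{Conway}.  Passing
between ipomsets and words through sparse decompositions is a method of
\cite{BET,CEL,ELZ}.  Using an event outside both interfaces to keep the
two ends of a computation apart is an idea from \cite{Kleene}.

Section~\ref{se:overview} outlines the arguments, and
Section~\ref{se:prelim} fixes definitions.  Section~\ref{se:sat}
constructs the saturated automaton, Section~\ref{se:sf} treats star-free
sets, and Section~\ref{se:lang} proves the realization theorems.

\section{Overview}\label{se:overview}

Each ipomset $P$ induces a relation on the cells of an HDA $X$: it
relates the two ends of every track labeled $P$.  These relations form
monoids, and a counter is a nontrivial group in one of them.  A language
$L$ has syntactic monoids, and their groups are quotients of groups of
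any HDA that accepts $L$.  We construct an HDA in which this necessary
condition is the only source of groups.

A cell of the \emph{saturated automaton} lists, for each subset $A$ of
its active events, a set of continuations allowed if only the events of
$A$ have started.  Cells are ordered by inclusion, and among the cells
reachable from $x$ by reading $P$ there is a greatest one, $x\cdot P$.
The central step is that two tracks, one above the other, can be
\emph{spliced}: during the lifetime of a single event, one passes from
the upper track to the lower.  Hence a track may follow the
deterministic action $x\mapsto x\cdot P$ until shortly before its end,
and that action has only the groups of $L$.

Our contributions are the following.
\begin{itemize}
\item Theorem~\ref{th:groups}: every regular language is realized by an
  event-consistent HDA whose groups generate the smallest possible
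  class.
\item Theorem~\ref{th:fo}: the equivalence of counter-free HDAs,
  first-order logic and star-free expressions.
\item Theorem~\ref{th:loops}: the failure of this equivalence for the
  loop version of counter-freeness.
\item Theorem~\ref{th:linear}: a realization whose size is linear in the
  number $n$ of quotients.  For width $k$, a cell of the automaton in
  \cite{MN} records up to $2^k$ quotients, which gives a bound of degree
  $2^k$ in $n$.
\end{itemize}
Theorems~\ref{th:groups} and~\ref{th:linear} use different automata.  We
do not know whether a single automaton can have both properties.

\section{Ipomsets and Higher-Dimensional Automata}\label{se:prelim}

Fix a finite alphabet $\Sigma$ and an integer $k\ge1$.  We write $A-B$
for set difference and reserve $\quo$ for quotients.

\subsection{Ipomsets}

An \emph{ipomset} is a finite $\Sigma$-labeled set $P$ of events with a
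strict interval order $<$ (\emph{precedence}), an acyclic relation
$\dashrightarrow$ (\emph{event order}), a set $S_P$ of minimal events
(\emph{sources}) and a set $T_P$ of maximal events (\emph{targets}).
Distinct $<$-incomparable events are \emph{concurrent}, and the event
order relates exactly the concurrent pairs.  This is the convention of
\cite{BET}, shown there to be equivalent to that of \cite{FJSZ}.
Isomorphic ipomsets are identified.  An event is \emph{persistent} if it
lies in $S_P\cap T_P$ and \emph{internal} if it lies outside
$S_P\cup T_P$.  Deleting a set $D$ of events gives an ipomset $P-D$.

A \emph{conclist} is a finite labeled linear order.  The event order
makes $S_P$ and $T_P$ conclists, and we write $P:S_P\to T_P$.  The
\emph{gluing} $PR$ of $P:U\to V$ and $R:V\to W$ identifies the two
copies of $V$ and lets every non-target of $P$ precede every non-source
of $R$.  The \emph{width} of an ipomset is the largest size of an
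antichain.  Ipomsets of width at most $k$ form a category $\cP$ with
finitely many objects.  From now on all ipomsets lie in $\cP$.

We write $P\subsu R$ if some bijection $P\to R$ preserves labels, both
interfaces and event order, and reflects precedence.  Gluing is monotone
for $\subsu$.  A set is \emph{weak} if it is downward closed.  The
\emph{quotients} of $K\subseteq\cP$ are the sets
$P\quo K=\{R\mid PR\in K\}$.  They satisfy $(PR)\quo K=R\quo(P\quo K)$.
If $K$ is weak, then so are its quotients, and
\begin{equation}\label{eq:antitone}
  P\subsu P'\quad\text{implies}\quad P'\quo K\subseteq P\quo K .
\end{equation}

For conclists $A\subseteq B$, the \emph{starter} $\sigma_{A,B}:A\to B$
and the \emph{terminator} $\theta_{B,A}:B\to A$ have event set $B$ and
no precedence.  Both are called \emph{steps}.  A step is the identity
$\id_B$ if $A=B$, is \emph{proper} otherwise, and is \emph{elementary}
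if $|B-A|=1$.  A gluing of starters is a starter, and likewise for
terminators.  Every ipomset other than an identity has a unique
\emph{sparse decomposition} into alternating proper starters and proper
terminators \cite[Proposition~3.5]{MN}.

\subsection{Automata and Tracks}

An \emph{HDA} $X$ has a finite set $X[U]$ of \emph{cells of type} $U$
for each object $U$ of $\cP$, sets of initial and accepting cells, and
face maps $\delta^0_C,\delta^1_C:X[U]\to X[U-C]$ for $C\subseteq U$.
These satisfy $\delta^\nu_\emptyset=\id$,
$\delta^\nu_C\delta^\nu_D=\delta^\nu_{C\cup D}$ and
$\delta^0_C\delta^1_D=\delta^1_D\delta^0_C$ for disjoint $C$ and $D$.
The HDA is \emph{event consistent} \cite{FJSZ} if its edges can be
colored so that, in every square, opposite edges have equal colors and
adjacent edges have different colors.

For $x\in X[U]$ there are \emph{moves} $\delta^0_Cx\nearrow x$, labeled
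$\sigma_{U-C,U}$, and $x\searrow\delta^1_Cx$, labeled $\theta_{U,U-C}$.
A \emph{track} is a sequence of consecutive moves, labeled by the gluing
of their labels.  The language $L(X)$ consists of the labels of tracks
from initial to accepting cells.  Let $\tau_X(P)$ be the set of pairs
$(x,y)$ joined by a track labeled $P$.  Excluding cells of dimension
above $k$ loses nothing, since no track with label in $\cP$ visits them.

\begin{lemma}\label{le:functor}
  For every decomposition of $P$ into steps, $\tau_X(P)$ is the
  composite of the corresponding move relations.  Hence $\tau_X(PR)$ is
  the composite of $\tau_X(P)$ and $\tau_X(R)$.
\end{lemma}

\begin{proof}
  By the face identities, the composite does not change when we drop an
  identity or merge two consecutive steps of the same kind.  It
  therefore equals the composite for the sparse decomposition, which
  depends only on $P$.
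\end{proof}

The product $X\times Y$ has cells $X[U]\times Y[U]$, with faces, initial
cells and accepting cells defined componentwise.  By
Lemma~\ref{le:functor}, $\tau_{X\times Y}(P)=\tau_X(P)\times\tau_Y(P)$,
and so $L(X\times Y)=L(X)\cap L(Y)$.

\subsection{Groups and Counters}

Let $L\subseteq\cP$.  For $P,P':U\to V$, write $P\sim_LP'$ if
$RPR'\in L\iff RP'R'\in L$ for all composable $R,R'$.  The class of $P$
determines $P\quo L$, and it is determined by $U$, $V$ and the action of
$P$ on quotients.  Thus $\sim_L$ has finite index iff $L$ has finitely
many quotients, in which case $L$ is \emph{recognizable}.  For each
conclist $U$ we have monoids
\[
  M_L(U)=\cP(U,U)/{\sim_L},\qquad M_X(U)=\{\tau_X(P)\mid P:U\to U\}.
\]
A \emph{subgroup} of a semigroup is any subsemigroup which is a group.
For recognizable $L$, let $\bH(L)$ be the smallest class of finite
groups that contains all subgroups of all $M_L(U)$ and is closed under
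finite products, subgroups and quotients.  Define $\bH(X)$ in the same
way.  We call $L$ \emph{aperiodic} if it is recognizable and $\bH(L)$
contains only trivial groups.

\begin{definition}
  An HDA $X$ is \emph{counter-free} if there is $m$ such that
  $\tau_X(P^m)=\tau_X(P^{m+1})$ for all $U$ and all $P:U\to U$.  It is
  \emph{strongly counter-free} if $(x,x)\in\tau_X(P^m)$ with $m\ge1$
  always implies $(x,x)\in\tau_X(P)$.
\end{definition}

For word automata, \cite{DG} calls these properties aperiodic and
counter-free, respectively.  Since the monoids $M_X(U)$ are finite, $X$
is counter-free iff $\bH(X)$ contains only trivial groups.

We use the standard fact that \emph{subgroups lift}: under a surjective
morphism of finite semigroups, every subgroup of the codomain is the
image of a subgroup of the domain.

\begin{lemma}\label{le:lower}
  For every HDA $X$, the set $L(X)$ is recognizable and
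  $\bH(L(X))\subseteq\bH(X)$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{le:functor}, parallel ipomsets $P,P':U\to V$ with
  $\tau_X(P)=\tau_X(P')$ satisfy $P\sim_{L(X)}P'$.  So $\sim_{L(X)}$ has
  finite index, $M_{L(X)}(U)$ is a quotient of $M_X(U)$, and subgroups
  lift.
\end{proof}

\subsection{Colorings}

Let $\Col$ be the HDA whose cells of type $U$ are the injections
$U\to\{1,\dots,2k\}$.  Both kinds of faces are restrictions, and all
cells are initial and accepting.

\begin{lemma}\label{le:col}
  \begin{enumerate}
  \item For every HDA $X$, the product $X\times\Col$ is event consistent
    and has language $L(X)$.
  \item Suppose that every non-persistent source of $P$ precedes every
    non-persistent target.  Then $(c,c')\in\tau_{\Col}(P)$ iff $c$ and
    $c'$ agree on the persistent events.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Along a fixed decomposition of $P$, tracks in $\Col$ correspond to
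  \emph{proper} colorings of $P$, those which give different colors to
  concurrent events.  Every proper coloring of $S_P\cup T_P$ extends to
  $P$.  To see this, decompose $P$ into elementary steps and color the
  internal events in the order in which they start.  An already colored
  event concurrent with the current event $e$ is either a target or
  active when $e$ starts.  There are at most $k+(k-1)$ such events, so a
  color is available.

  This proves the second claim.  As $|S_P\cup T_P|\le2k$, it also gives
  $L(\Col)=\cP$.  The second component of an edge of $X\times\Col$ is a
  color, and these colors witness event consistency.
\end{proof}

\section{The Saturated Automaton}\label{se:sat}

In this section $L\subseteq\cP$ is weak and has $n<\infty$ quotients.

\subsection{Cells and Faces}

Let $\cQ_U$ consist of the quotients $P\quo L$ with $T_P=U$, together
with the set $\top_U$ of all ipomsets with source interface $U$.  Its at
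most $n+1$ members are weak.  Every $R:U\to V$ defines a monotone map
$q\mapsto R\quo q$ from $\cQ_U$ to $\cQ_V$, which depends only on the
$\sim_L$-class of $R$.

\begin{definition}
  A cell of $\Sat$ of type $U$ is a family $x=(x_A)_{A\subseteq U}$ with
  $x_A\in\cQ_A$ and
  \begin{equation}\label{eq:cell}
    x_B\subseteq\sigma_{A,B}\quo x_A\qquad
    \text{for all }A\subseteq B\subseteq U.
  \end{equation}
  It is initial if $x_U\subseteq L$, and accepting if $\id_U\in x_U$.
  We write $x\le y$ if $x_A\subseteq y_A$ for all $A$.
\end{definition}

Before defining faces we let ipomsets act on cells.  Let $R:U\to V$ and
$A\subseteq V$, and regard $U$ and $V$ as subsets of $R$.  Put
\[
  R_A=R-(V-A),\qquad A^R=U-(V-A),
\]
so that $R_A:A^R\to A$.  For a cell $x$ of type $U$ define
\begin{equation}\label{eq:action}
  (x\cdot R)_A=R_A\quo x_{A^R}.
\end{equation}

\begin{lemma}\label{le:action}
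  The family $x\cdot R$ is a cell of type $V$ and is monotone in $x$.
  Moreover, $x\cdot\id_U=x$ and $x\cdot(RR')=(x\cdot R)\cdot R'$.
\end{lemma}

\begin{proof}
  Let $A\subseteq B\subseteq V$.  We first check that
  \begin{equation}\label{eq:late}
    R_A\,\sigma_{A,B}\subsu\sigma_{A^R,B^R}\,R_B .
  \end{equation}
  Both sides have the events of $R_B$, source interface $A^R$ and target
  interface $B$.  The right side has the precedence and event order of
  $R_B$.  Suppose $p<p'$ in $R_B$.  Then $p$ is not a target, so
  $p\in R_A-A$.  Hence $p<p'$ holds on the left, both when $p'\in R_A$
  and when $p'\in B-A$.  Events concurrent on the left lie together in
  $R_A$ or in $B$, where the event order is that of $R$.  This proves
  \eqref{eq:late}.

  Using \eqref{eq:cell}, and then \eqref{eq:late} with
  \eqref{eq:antitone}, we obtain
  \[
    (x\cdot R)_B=R_B\quo x_{B^R}
    \subseteq(\sigma_{A^R,B^R}R_B)\quo x_{A^R}
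    \subseteq(R_A\sigma_{A,B})\quo x_{A^R}
    =\sigma_{A,B}\quo(x\cdot R)_A .
  \]
  So $x\cdot R$ is a cell.  Monotonicity and the unit law are immediate.
  The last claim follows from $(RR')_A=R_{A^{R'}}R'_A$ and
  $A^{RR'}=(A^{R'})^R$, which express that an event deleted from a
  gluing is deleted from each factor containing it.
\end{proof}

For $C\subseteq U$ let $\delta^0_Cx$ be the restriction of $x$ to
subsets of $U-C$, and let $\delta^1_Cx=x\cdot\theta_{U,U-C}$.
Explicitly, for $A\subseteq U-C$,
\begin{equation}\label{eq:faces}
  (\delta^0_Cx)_A=x_A,\qquad
  (\delta^1_Cx)_A=\theta_{A\cup C,A}\quo x_{A\cup C}.
\end{equation}
The face identities are clear for two lower faces and follow from
Lemma~\ref{le:action} for two upper faces.  Both $\delta^0_C\delta^1_Dx$
and $\delta^1_D\delta^0_Cx$ have components
$\theta_{A\cup D,A}\quo x_{A\cup D}$.  Hence $\Sat$ is an HDA, with at
most $(n+1)^{2^k}$ cells of each type.

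\subsection{Greatest Tracks}

\begin{lemma}\label{le:greatest}
  We have $(x,x\cdot R)\in\tau_{\Sat}(R)$, and
  $(x,y)\in\tau_{\Sat}(R)$ implies $y\le x\cdot R$.
\end{lemma}

\begin{proof}
  By Lemmas~\ref{le:functor} and~\ref{le:action} it suffices to treat
  steps.  For terminators both claims hold by definition.  For
  $R=\sigma_{U,V}$, formula \eqref{eq:action} reads
  \[
    (x\cdot R)_A=\sigma_{A\cap U,A}\quo x_{A\cap U}.
  \]
  This is $x_A$ when $A\subseteq U$, so $x=\delta^0_{V-U}(x\cdot R)$.
  If $x=\delta^0_{V-U}y$, then $y_{A\cap U}=x_{A\cap U}$, and
  \eqref{eq:cell} gives $y_A\subseteq(x\cdot R)_A$.
\end{proof}

\begin{proposition}\label{pr:satlang}
  $L(\Sat)=L$.
\end{proposition}

\begin{proof}
  Let $P:U\to V$ label a track from an initial cell $x$ to an accepting
  cell $y$.  By Lemma~\ref{le:greatest},
  $\id_V\in y_V\subseteq P\quo x_U$, so $P\in x_U\subseteq L$.

  Conversely, let $P:U\to V$ lie in $L$.  Put $x_U=\id_U\quo L$ and
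  $x_A=\top_A$ for $A\subsetneq U$.  This is an initial cell, and
  $x\cdot P$ is accepting because $(x\cdot P)_V=P\quo L$.
  Lemma~\ref{le:greatest} supplies the track.
\end{proof}

\subsection{Splicing}

\begin{lemma}\label{le:splice}
  Suppose that $R$ has an internal event.  If $y\le x$ and
  $(y,z)\in\tau_{\Sat}(R)$, then $(x,z)\in\tau_{\Sat}(R)$.
\end{lemma}

\begin{proof}
  For cells $v\le u$ of type $U$ and an event $e\in U$, define
  \[
    [u,v]_A=
    \begin{cases}
      u_A&\text{if }e\notin A,\\
      v_A&\text{if }e\in A.
    \end{cases}
  \]
  This is a cell.  The only new instances of \eqref{eq:cell} have
  $e\in B-A$, and there
  $v_B\subseteq u_B\subseteq\sigma_{A,B}\quo u_A$.  By \eqref{eq:faces},
  \begin{equation}\label{eq:splice}
    \begin{aligned}
      \delta^\nu_C[u,v]&=[\delta^\nu_Cu,\delta^\nu_Cv]
      &&\text{if }e\notin C,\\
      \delta^0_C[u,v]&=\delta^0_Cu\quad\text{and}\quad
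      \delta^1_C[u,v]=\delta^1_Cv&&\text{if }e\in C.
    \end{aligned}
  \end{equation}

  Now let $e$ be an internal event of $R$, and let
  $y=y^0,\dots,y^m=z$ be a track with steps $s_1,\dots,s_m$ and label
  $R$.  Put $x^i=x\cdot(s_1\cdots s_i)$.  By
  Lemma~\ref{le:greatest} and monotonicity, $x^0,\dots,x^m$ is a track
  with the same steps, and $y^i\le x^i$ for all $i$.  Choose the cell
  $x^i$ before $e$ has started, the cell $[x^i,y^i]$ while $e$ is
  active, and the cell $y^i$ once $e$ has terminated.  By
  \eqref{eq:splice}, these cells form a track with steps
  $s_1,\dots,s_m$.  It begins in $x$ because $e$ is not a source, and it
  ends in $z$ because $e$ is not a target.
\end{proof}

\begin{corollary}\label{co:delay}
  If $R$ has an internal event, then $(x,z)\in\tau_{\Sat}(PR)$ iff
  $(x\cdot P,z)\in\tau_{\Sat}(R)$.
\end{corollary}

\begin{proof}
  The backward direction follows from Lemma~\ref{le:greatest}.  For the
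  forward direction, Lemma~\ref{le:functor} gives $y$ with
  $(x,y)\in\tau_{\Sat}(P)$ and $(y,z)\in\tau_{\Sat}(R)$.  Then
  $y\le x\cdot P$, and Lemma~\ref{le:splice} applies.
\end{proof}

\section{Star-Free Sets}\label{se:sf}

\begin{definition}
  The \emph{star-free} sets form the smallest family of subsets of $\cP$
  which contains $\{s\}$ for each step $s$, identities included, and is
  closed under union, complement in $\cP$, and gluing
  $KK'=\{PP'\mid P\in K,\ P'\in K',\ T_P=S_{P'}\}$.
\end{definition}

We take no closure under subsumption here, so subexpressions need not
denote weak sets.  That closure does not preserve first-order
definability \cite{ELZ}.

Let $\St$, $\Te$ and $\Id$ be the finite sets of proper starters, proper
terminators and identities, and let $\Gamma=\St\cup\Te$.  For
$P\notin\Id$, write $\spa(P)\in\Gamma^+$ for its sparse decomposition.
For $K\subseteq\cP$, let $\spa(K)=\{\spa(P)\mid P\in K-\Id\}$.  The word
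language $\spa(\cP)$ is star-free, since it is defined by a condition on
adjacent letters.  We use Sch\"utzenberger's theorem \cite{Sch}: a word
language is star-free iff it is recognized by a finite monoid with only
trivial subgroups.  In particular, quotients of star-free word languages
by letters are star-free.

\begin{proposition}\label{pr:sf}
  For $K\subseteq\cP$ the following are equivalent:
  \begin{enumerate}
  \item $K$ is star-free;
  \item $\spa(K)$ is a star-free word language;
  \item $K$ is aperiodic.
  \end{enumerate}
\end{proposition}

\begin{proof}
  $(1)\Rightarrow(2)$.  We use induction on the expression.  Singletons
  and unions are clear, and $\spa(\cP-K)=\spa(\cP)-\spa(K)$.  The set
  $\spa(KK')$ is the union of
  \begin{itemize}
  \item $\spa(K)\spa(K')\cap\spa(\cP)$;
  \item the sets $(\spa(K)s^{-1})\,t\,(s'^{-1}\spa(K'))$, where
    $s,s'\in\Gamma$ are composable steps of the same kind and the letter
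    $t$ is their gluing;
  \item the words of $\spa(K)$ whose last letter has a target interface
    $U$ with $\id_U\in K'$, and symmetrically for $\spa(K')$.
  \end{itemize}
  All of these are star-free.

  $(2)\Rightarrow(1)$.  For $W\subseteq\Gamma^*$ put
  $\langle W\rangle=\{P\notin\Id\mid\spa(P)\in W\}$.  We show by
  induction that this is star-free whenever $W$ is.  Finite sets and
  unions are clear, and
  $\langle\Gamma^*-W\rangle=\cP-(\langle W\rangle\cup\Id)$.  The word
  $\spa(P)$ ends with a starter iff $P\in\cP\,\St$, and similarly for
  terminators and for first letters.  Hence $\langle WW'\rangle$ is the
  union of
  \[
    (\langle W\rangle\cap\cP\,\St)(\langle W'\rangle\cap\Te\,\cP)
    \quad\text{and}\quad
    (\langle W\rangle\cap\cP\,\Te)(\langle W'\rangle\cap\St\,\cP),
  \]
  together with $\langle W\rangle$ if $W'$ contains the empty word and
  $\langle W'\rangle$ if $W$ does.  Finally,
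  $K=\langle\spa(K)\rangle\cup(K\cap\Id)$.

  $(3)\Rightarrow(2)$.  Adjoin a unit and a zero to the set of
  $\sim_K$-classes, and let undefined products be zero.  This finite
  monoid has only trivial subgroups, because a class with different
  source and target interfaces squares to zero.  It recognizes the set
  of nonempty composable words whose gluing lies in $K$.  Intersecting
  with $\spa(\cP)$ gives $\spa(K)$.

  $(2)\Rightarrow(3)$.  Let $\equiv$ be the syntactic congruence of
  $\spa(K)$, and choose $m$ with $v^m\equiv v^{m+1}$ for all words $v$.
  If $\spa(P)=svs'$ with $s,s'\in\Gamma$, then
  \[
    \spa(RPR')=\spa(Rs)\,v\,\spa(s'R').
  \]
  So the $\sim_K$-class of $P$ is determined by $s$, $s'$ and the
  $\equiv$-class of $v$.  The ipomsets not of this form are the finitely
  many steps, and thus $K$ is recognizable.  A proper step changes the
  size of the interface, so every $P:U\to U$ other than $\id_U$ has the
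  above form.  Then
  $\spa(P^j)=s\,(v\,\spa(s's))^{j-1}v\,s'$, which gives
  $P^{m+1}\sim_KP^{m+2}$.
\end{proof}

\section{Realizing Languages}\label{se:lang}

\subsection{Realization without Additional Groups}

By Lemma~\ref{le:lower}, the class $\bH(X)$ in the next theorem is as
small as it can be for any HDA accepting $L$.

\begin{theorem}\label{th:groups}
  Let $L\subseteq\cP$ be weak, with $n<\infty$ quotients.  There is an
  event-consistent HDA $X$ with $L(X)=L$ and $\bH(X)=\bH(L)$.  It has at
  most $(2k)^k(n+1)^{2^k}$ cells of each type.
\end{theorem}

\begin{proof}
  Let $X=\Sat\times\Col$.  Lemma~\ref{le:col} and
  Proposition~\ref{pr:satlang} give event consistency and $L(X)=L$, and
  the bound is clear.  In view of Lemma~\ref{le:lower}, it remains to
  show that every nontrivial subgroup $G$ of a monoid $M_X(U)$ belongs
  to $\bH(L)$.

  For $P:U\to U$, let $w_P$ be the partial map on $U$ that sends the
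  position of each persistent event in $S_P$ to its position in $T_P$.
  Then $P\mapsto w_P$ is a morphism into the monoid of order-preserving
  partial injections of $U$.  The subgroups of this monoid are the
  singletons $\{\id_W\}$ for $W\subseteq U$.  Lift $G$ to a subgroup of
  the image of $P\mapsto(\tau_X(P),w_P)$.  Its second component is
  constant, so there is $W\subseteq U$ for which $\tau_X$ maps the
  semigroup
  \[
    \cS=\{P:U\to U\mid\tau_X(P)\in G,\ w_P=\id_W\}
  \]
  onto $G$.  For $D\subseteq W$, deleting the persistent events at the
  positions in $D$ commutes with gluing in $\cS$.  We thus get a
  morphism
  \[
    h:\cS\to\prod_{D\subseteq W}M_L(U-D),\qquad
    h(P)=\bigl([P-D]_{\sim_L}\bigr)_{D\subseteq W}.
  \]
  We claim that $h(P)=h(P')$ implies $\tau_X(P)=\tau_X(P')$.

  Since $G$ is nontrivial, $\cS$ contains some $E\ne\id_U$.  This $E$
  has a non-source event, as otherwise it would be a terminator
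  $U\to U$ and hence the identity.  So $E^j$ has an internal event for
  $j>k$.  Replacing $E$ by a suitable power, we may assume that $E$ has
  an internal event and that $\tau_X(E)$ is the unit of $G$.  It now
  suffices to prove $\tau_X(PEE)=\tau_X(P'EE)$, and we treat the two
  factors of $X$ separately.

  Let $x\in\Sat[U]$ and $A\subseteq U$, and put $D=W-A$.  Then
  $A^E=U-D$, and \eqref{eq:action} gives
  \[
    (x\cdot PE)_A=E_A\quo\bigl((P-D)\quo x_{U-D}\bigr).
  \]
  This depends on $P$ only through the $\sim_L$-class of $P-D$.  Hence
  $x\cdot PE=x\cdot P'E$ for all $x$, and Corollary~\ref{co:delay}
  yields $\tau_{\Sat}(PEE)=\tau_{\Sat}(P'EE)$.

  A source of $PEE$ at a position outside $W$ is not a target of $P$,
  and a target at a position outside $W$ is not a source of $EE$.  So
  the former precedes the latter.  By Lemma~\ref{le:col},
  $\tau_{\Col}(PEE)$ consists of the pairs that agree on $W$.  The same
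  holds for $P'$, and the claim follows.

  Thus $G$ is a quotient of the finite semigroup $h(\cS)$.  Lifting once
  more, $G$ is a quotient of a subgroup of $\prod_DM_L(U-D)$.  That
  subgroup embeds in the product of its projections, which are subgroups
  of the factors.  Therefore $G\in\bH(L)$.
\end{proof}

\subsection{First-Order Languages Have Counter-Free Automata}

First-order formulas quantify over events and have predicates for
labels, sources, targets, precedence and event order.  Erlich, Ledent
and Ziemia\'nski \cite{ELZ} prove that a subset of $\cP$ is first-order
definable iff it is the inverse image of a set of morphisms under a
functor into a finite category whose endomorphism monoids have only
trivial subgroups.  This is equivalent to being aperiodic in our sense:
$\cP/{\sim_L}$ recognizes $L$, and on each hom-set the kernel of any
recognizing functor refines $\sim_L$.

\begin{theorem}\label{th:fo}
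  For $L\subseteq\cP$ the following are equivalent:
  \begin{enumerate}
  \item $L$ is the language of a counter-free HDA;
  \item $L$ is the language of an event-consistent counter-free HDA;
  \item $L$ is weak and aperiodic;
  \item $L$ is weak and first-order definable;
  \item $L$ is weak and star-free.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Clearly (2) implies (1).  Languages of event-consistent HDAs are weak
  \cite[Section~7.2]{FJSZ}, and so are those of all HDAs by
  Lemma~\ref{le:col}.  Hence (1) implies (3) by Lemma~\ref{le:lower}.
  Theorem~\ref{th:groups} shows that (3) implies (2).  The equivalence
  of (3) and (4) is the cited result, and that of (3) and (5) is
  Proposition~\ref{pr:sf}.
\end{proof}

\subsection{Counters on Loops Are Unavoidable}

A first-order language of words has a strongly counter-free automaton,
namely its minimal deterministic one.  This does not carry over to
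dimension two.  Our example varies the one used in \cite{ELZ} to show
that subsumption closure destroys first-order definability.

\begin{theorem}\label{th:loops}
  The set $L_0$ of \eqref{eq:example} is weak and first-order definable,
  but it is not the language of a strongly counter-free HDA.
\end{theorem}

\begin{proof}
  Anything subsumed by a gluing of ipomsets with empty interfaces is a
  gluing of ipomsets subsumed by the factors.  Only $Q$ and $aa$ are
  subsumed by $Q$, so $L_0$ is weak.

  Call an event \emph{solitary} if it is concurrent with no other.  The
  connected components of the concurrency graph of a poset are linearly
  ordered by precedence.  Hence an ipomset over $\{a\}$ lies in $L_0$
  iff its interfaces are empty, each event is concurrent with at most
  one other, and each solitary event has a solitary immediate
  predecessor or successor.  These conditions are first-order.

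  Suppose that $X$ is strongly counter-free with $L(X)=L_0$, and let $N$
  be its number of vertices.  An accepting track labeled $Q^N$ has
  vertices $x_0,\dots,x_N$ between the copies of $Q$, and $x_i=x_j=x$
  for some $i<j$.  Then $Q^{j-i}$ labels a loop at $x$, hence so does
  $Q$.  This loop passes through a square whose lowest and highest
  corners are both $x$.  Two edges of the square form a loop at $x$
  labeled $aa$, so $a$ also labels a loop at $x$.  Thus $X$ accepts
  $Q^{i+1}\,a\,Q^{N-j+1}$, which is not in $L_0$.
\end{proof}

\subsection{Realization in Linear Size}

Finite weak sets are realized in \cite{FJSZ} by disjoint unions of
\emph{track objects}.  We now glue such objects along the quotients of a
language.

The cells of the track object $\square^R$ are the maps
$z:R\to\{0,\ast,1\}$ such that $p<p'$ implies $z(p)=1$ or $z(p')=0$.
The type of $z$ is $z^{-1}(\ast)$, and $\delta^\nu_C$ sets the values on
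$C$ to $\nu$.  The initial cell $i_R$ is $\ast$ on $S_R$ and $0$
elsewhere.  The accepting cell $f_R$ is $\ast$ on $T_R$ and $1$
elsewhere.  Their faces form the \emph{initial cube}, where $z=0$
outside $S_R$, and the \emph{final cube}, where $z=1$ outside $T_R$.
The remaining cells are \emph{inner}.  We need two facts from
\cite[Sections~5.3 and~7.1]{FJSZ}.  First,
$L(\square^R)=\{P\mid P\subsu R\}$.  Second, $\square^{RR'}$ is the
pushout that identifies the final cube of $\square^R$ with the initial
cube of $\square^{R'}$.

\begin{theorem}\label{th:linear}
  There is a constant $c$, depending only on $k$ and $|\Sigma|$, such
  that every weak $L\subseteq\cP$ with $n<\infty$ quotients is the
  language of an event-consistent HDA with at most $cn$ cells.  No bound
  $o(n)$ holds.
\end{theorem}

\begin{proof}
  A \emph{block} is a gluing of $\ell$ elementary steps with
  $2k+1\le\ell\le4k+1$.  An ipomset without internal events starts only
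  targets and terminates only sources, so it has at most $2k$ elementary
  steps.  Hence every block has an internal event, and its initial and
  final cubes are disjoint.  An ipomset is \emph{short} if it is a
  gluing of at most $2k$ elementary steps.  All other ipomsets are
  gluings of blocks.  There are finitely many blocks and short ipomsets.

  A \emph{state} is a nonempty quotient of $L$, and its type is the
  common source interface of its members.  For each state $q$ of type
  $U$, take a copy of the cube $\square^{\id_U}$.  For each block $R$
  with $R\quo q\ne\emptyset$, attach a copy of $\square^R$ by
  identifying its initial cube with the cube of $q$ and its final cube
  with the cube of $R\quo q$.  The result $Y$ has $O(n)$ cells: those of
  the state cubes and the inner cells of the attached copies.  Its
  initial cells are the top cells of the states $\id_U\quo L$.  Its
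  accepting cells are the top cells of the states containing an
  identity.

  A \emph{run} is a possibly empty sequence of composable blocks whose
  gluing $R$ satisfies $R\quo L\ne\emptyset$; for an empty run, $R$ is
  an identity.  By the pushout property, a run defines a map
  $\square^R\to Y$ commuting with faces.  It sends $i_R$ to an initial
  cell and maps the final cube isomorphically onto the cube of
  $R\quo L$.  In particular, $Y$ accepts every member of $L$ that is not
  short.

  For the converse, we claim that every track of $Y$ from an initial
  cell lifts, for some run, to a track of $\square^R$ that starts in
  $i_R$ and ends in the final cube or in an inner cell of the last
  block.  We argue by induction on the number of moves, starting with an
  empty run.

  Suppose the lift ends in an inner cell $z$ of the last block.  Any
  cell of $Y$ having the image of $z$ as a face is inner in the same
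  copy, so upward moves lift.  Downward moves lift as well.  They do not
  reach the initial cube of that block, since $z$ is nonzero at one of
  its non-source events and this remains so.

  Suppose instead that the lift ends in the final cube, above a cell $x$
  in the cube of $q=R\quo L$.  Moves within this cube lift.  Any other
  move is of the form $x=\delta^0_Cy\nearrow y$, with $y$ inner in the
  copy of some $\square^{R'}$ attached at a state $q'$.  Computed in
  $\square^{R'}$, the face $\delta^0_Cy$ is not inner.  It is not in the
  final cube either, since $y$ differs from $1$ at some non-target
  event, and so does $\delta^0_Cy$.  Thus it lies in the initial cube,
  and $q'=q$.  Appending $R'$ to the run lifts the move.  This proves
  the claim.

  The lift of an accepting track ends in $f_R$, and $R\quo L$ contains
  an identity.  So $R\in L$, and the label of the track is subsumed by
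  $R$.  Hence $L(Y)\subseteq L$.  Now add a disjoint copy of $\square^P$
  for each short $P\in L$, and take the product with $\Col$.  By
  Lemma~\ref{le:col}, the result is event consistent and has language
  $L$ and $O(n)$ cells.

  For the lower bound, $\{a^m\}$ has $2m+2$ quotients.  An HDA accepting
  it needs $m+1$ vertices, as otherwise an accepting track would repeat
  a vertex and a shorter word would be accepted.
\end{proof}

\begin{remark}
  The internal event in each block is what makes tracks lift.  Gluing
  along single steps is considered in \cite{Presenting}, where it yields
  an HDA whose language contains the given one.  We make no claim about
  the groups of the automaton in Theorem~\ref{th:linear}, and we do not
  know whether the exponent $2^k$ in Theorem~\ref{th:groups} can be made
  independent of $k$.
\end{remark}

\end{document}
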